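\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pd}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{i\partial\bar{\partial}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Balanced Domains and Pluriharmonic Weights]{A Characterization of Balanced Domains and Pluriharmonic Weights via $p$-Bergman Kernels}
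\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a plurisubharmonic function on a bounded pseudoconvex domain $\Omega\subset\CC^n$, finite at a point $a$. For $0<p\leq2$, the weighted $p$-Bergman kernel at $a$ is at least $e^{\varphi(a)}$ divided by the volume of the Azukawa indicatrix. For $0<p<2$, we prove that equality holds if and only if $\varphi$ is pluriharmonic and $\Omega$ is biholomorphic to a balanced domain with $a$ as its center. For $p=2$ and hyperconvex $\Omega$, we characterize equality by the existence of a holomorphic vector field, and we show that it forces $\varphi$ to be locally of the form $2\log|f|$ with $f$ holomorphic. These results extend a theorem of Xu for the unit ball.
\end{abstract}

\maketitle

\section{Introduction}

Optimal extension theorems give sharp lower bounds for Bergman kernels, and the cases of equality tend to be rigid. Let $\Omega\subset\CC^n$ be a bounded domain, $\varphi$ a plurisubharmonic function on $\Omega$ and $p>0$. We write $\lambda$ for the Lebesgue measure and $A^p(\Omega;e^{-\varphi})$ for the space of holomorphic functions in $L^p(\Omega,e^{-\varphi}d\lambda)$. The weighted \textit{$p$-Bergman kernel} is
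\begin{equation*}
K_{\Omega,p}(a;e^{-\varphi}) = \sup\left\{ |f(a)|^p : f\in\calO(\Omega),\ \int_\Omega |f|^pe^{-\varphi}d\lambda\leq1 \right\}.
\end{equation*}
We omit $e^{-\varphi}$ when $\varphi=0$, and we omit $p$ when $p=2$.

The \textit{pluricomplex Green function} $G_\Omega(\cdot,a)$ is the largest negative plurisubharmonic function on $\Omega$ that is at most $\log|z-a|+O(1)$ near $a$. It determines the \textit{Azukawa indicatrix}
\begin{equation*}
I_\Omega(a) = \Big\{ X\in\CC^n : \limsup_{\zeta\to0}\big(G_\Omega(a+\zeta X,a)-\log|\zeta|\big)<0 \Big\}.
\end{equation*}
This domain is \textit{balanced}, i.e., stable under multiplication by scalars of modulus at most $1$. If $\Omega$ is pseudoconvex and $0<p\leq2$, then
\begin{equation} \label{Eq:Main}
K_{\Omega,p}(a;e^{-\varphi}) \geq \frac{e^{\varphi(a)}}{\lambda(I_\Omega(a))}.
\end{equation}
For $p=2$ and $\varphi=0$, this is the multidimensional Suita inequality of B{\l}ocki-Zwonek \cite{BZ15}, which extends the one-dimensional results of B{\l}ocki \cite{Blocki} and Guan-Zhou \cite{GuanZhou15}. For $L^p$ versions, see Bao-Guan-Sun \cite{BGS}. The general form \eqref{Eq:Main} follows by known methods, which we recall below. Our subject is the following question:
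\medskip
\begin{center}\itshape
for which domains and which weights is \eqref{Eq:Main} an equality?
\end{center}
\medskip

For $n=1$ and $p=2$, the answer is due to Guan-Zhou \cite{GuanZhou15} for harmonic weights and to Guan-Mi \cite{GuanMi} for subharmonic ones. It has been carried over to products of Riemann surfaces and to fibrations over them (see \cite{GuanYuan,BGY}). The two higher-dimensional results closest to ours are recent. The first fixes the domain and determines the weight.

\begin{theorem}[Xu \cite{Xu}] \label{Thm:Xu}
Let $\Omega=\BB^n$ and $0<p\leq2$, and assume that $\varphi>-\infty$ everywhere. Then equality holds in \eqref{Eq:Main} if and only if $\varphi$ is pluriharmonic.
\end{theorem}

The second fixes the weight and determines the domain, within the convex class. It confirms a conjecture from \cite{BZ15}. We say that $\Omega$ has a \textit{balanced model at $a$} if some biholomorphic map sends $\Omega$ onto a balanced domain and $a$ to $0$.

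\begin{theorem}[Wang \cite{Wang}] \label{Thm:Wang}
Let $\Omega$ be a convex domain with $K_\Omega(a)>0$. Then $K_\Omega(a)\lambda(I_\Omega(a))=1$ if and only if $\Omega$ has a balanced model at $a$.
\end{theorem}

Our main result answers the question for $0<p<2$. It determines the domain and the weight together, with no assumption of convexity or boundary regularity.

\begin{theorem} \label{Thm:Lp}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain, $a\in\Omega$, and $\varphi$ a plurisubharmonic function on $\Omega$ with $\varphi(a)>-\infty$. Let $0<p<2$. Then
\begin{equation*}
K_{\Omega,p}(a;e^{-\varphi}) = \frac{e^{\varphi(a)}}{\lambda(I_\Omega(a))}
\end{equation*}
if and only if $\varphi$ is pluriharmonic on $\Omega$ and $\Omega$ has a balanced model at $a$.
\end{theorem}

In contrast with Suita's conjecture, no exceptional polar set appears. The range of $p$ is optimal: for $p>2$ the inequality \eqref{Eq:Main} fails (Example \ref{Ex:pLarge}), and for $p=2$ neither conclusion survives (Corollary \ref{Cor:Sym} and Example \ref{Ex:Hartogs}).

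For $p=2$, we answer the question when $\Omega$ is \textit{hyperconvex}, i.e., has a bounded plurisubharmonic exhaustion function. This class contains all bounded pseudoconvex domains with Lipschitz boundary \cite{Demailly87}. For a vector field $\alpha=\sum\alpha^l\pd/\pd z_l$, we write $\alpha(v)=\sum\alpha^l\pd v/\pd z_l$ and $\dv\alpha=\sum\pd\alpha^l/\pd z_l$. Recall that plurisubharmonic functions have locally integrable first derivatives.

\begin{theorem} \label{Thm:L2}
Let $\Omega\subset\CC^n$ be a bounded hyperconvex domain, $a\in\Omega$, and $\varphi$ a plurisubharmonic function on $\Omega$ with $\varphi(a)>-\infty$. Then equality holds in \eqref{Eq:Main} with $p=2$ if and only if there is a holomorphic vector field $\alpha$ on $\Omega$ such that $(\dv\alpha)(a)\neq0$ and
\begin{equation} \label{Eq:Field}
\alpha\big(\varphi+2nG_\Omega(\cdot,a)\big) = \dv\alpha \quad\text{almost everywhere.}
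\end{equation}
In this case, $\varphi$ is locally of the form $2\log|f|$ with $f$ holomorphic. In particular, $\varphi$ is pluriharmonic if it is finite everywhere.
\end{theorem}

When $n=1$, equation \eqref{Eq:Field} says that $\varphi+2G_\Omega(\cdot,a)-2\log|\alpha^1|$ is constant, which is the condition found in \cite{GuanZhou15,GuanMi}.

We give two applications. The first is a counterpart of Theorem \ref{Thm:Wang} for non-convex domains. Here $K_\Omega(\cdot,a)$ is the off-diagonal Bergman kernel.

\begin{corollary} \label{Cor:Zero}
A bounded hyperconvex domain $\Omega$ has a balanced model at $a$ if and only if $K_\Omega(a)\lambda(I_\Omega(a))=1$ and $K_\Omega(\cdot,a)$ has no zeros.
\end{corollary}

The second contains Theorem \ref{Thm:Xu} as a special case.

\begin{corollary} \label{Cor:Sym}
Let $\varphi$ be a plurisubharmonic function on a bounded symmetric domain $\Omega$ with $\varphi(a)>-\infty$, and let $0<p\leq2$. Then $K_{\Omega,p}(a;e^{-\varphi})\geq K_\Omega(a)e^{\varphi(a)}$. For $p<2$, equality holds if and only if $\varphi$ is pluriharmonic. For $p=2$, it holds if and only if $\varphi=2\log|f|$ for some $f\in\calO(\Omega)$.
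\end{corollary}

As in \cite{Xu}, we start from Guan's \cite{Guan19} concavity of minimal $L^2$ integrals. A general domain, however, offers neither the linear slices used in \cite{Xu} nor the complex geodesics used in \cite{Wang}. For Theorem \ref{Thm:Lp}, we use the gap between $p$ and $2$ to prove a Jensen-type inequality for the extremal measure (Lemma \ref{Lemma:Compare}). It shows that the minimal extensions of homogeneous polynomials, suitably normalized, are bounded and multiplicative. The extensions of the coordinate functions then give the biholomorphic map. For Theorem \ref{Thm:L2}, the vector field comes from a weighted, global version of an argument of Wang \cite[\S3]{Wang}, who constructs such a field near the pole of a convex domain. A maximum principle along its integral curves then determines $\ddbar\varphi$. Theorems \ref{Thm:Xu} and \ref{Thm:Wang} are not used in the proofs.

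Section \ref{Sec2} collects the extension results that we need. Sections \ref{Sec3} and \ref{Sec4} contain the proofs of Theorems \ref{Thm:Lp} and \ref{Thm:L2}. Section \ref{Sec5} contains the corollaries and the examples.

\section{Preliminaries} \label{Sec2}

From now on, $\Omega$ is a bounded pseudoconvex domain, and we normalize $a=0$ and $\varphi(0)=0$. We denote by $\calP_k$ the space of homogeneous holomorphic polynomials of degree $k$.

\subsection{The Green Function and the Indicatrix}

We abbreviate
\begin{gather*}
G=G_\Omega(\cdot,0), \qquad \Omega_t=\{G<t\}\quad(t\leq0), \qquad A(X)=\limsup_{\zeta\to0}\big(G(\zeta X)-\log|\zeta|\big), \\
I=\{A<0\}, \qquad \Lambda=\lambda(I), \qquad \nu=\Lambda^{-1}\lambda|_I.
\end{gather*}
The following facts are standard (see \cite{JP}). If $\BB^n(0,r)\subset\Omega\subset\BB^n(0,R)$, then
\begin{equation} \label{Eq:GBound}
\log(|z|/R)\leq G(z)\leq\log(|z|/r),
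\end{equation}
and $A$ obeys the same bounds. The function $A$ is plurisubharmonic on $\CC^n$, and $A(\zeta X)=A(X)+\log|\zeta|$. A biholomorphic map transforms the indicatrix by its differential, and a pseudoconvex balanced domain is its own indicatrix at $0$. Hence $\Omega$ has a balanced model at $0$ exactly when there is a biholomorphic map $\sigma:\Omega\to I$ with $\sigma(z)=z+O(|z|^2)$.

Suppose that $\Omega$ is hyperconvex. Then $G$ is continuous on $\Omega\setminus\{0\}$ and tends to $0$ at $\pd\Omega$ (Demailly \cite{Demailly87}), and the upper limit defining $A$ is a limit (Zwonek \cite{Zwonek}). As in \cite{BZ15}, the substitution $z=e^tX$ and dominated convergence then give
\begin{equation} \label{Eq:Limit}
\lim_{t\to-\infty} e^{-(2n+2k-\delta)t}\int_{\Omega_t} b\,|P|^2e^{-\delta G}d\lambda = b(0)\int_I|P|^2e^{-\delta A}d\lambda
\end{equation}
whenever $P\in\calP_k$, $0\leq\delta<2n+2k$, and $b$ is continuous near $0$.

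\subsection{Minimal $L^2$ Integrals}

Let $\mathfrak m$ be the maximal ideal of $\calO_{\CC^n,0}$, and let $\mathcal I(\cdot)_0$ denote the multiplier ideal at $0$.

\begin{theorem}[Guan {\cite[Proposition 4.1]{Guan19}}, Guan-Mi {\cite[Theorem 1.1]{GuanMi}}] \label{Thm:Concave}
Let $\phi$ and $\psi<0$ be plurisubharmonic on $\Omega$, with $\psi(0)=-\infty$ and $\mathcal I(\phi+\psi)_0\subset\mathfrak m^{k+1}$. For a holomorphic germ $f$ at $0$ and $t\leq0$, put
\begin{equation*}
H(t)=\inf\left\{\int_{\{\psi<t\}}|g|^2e^{-\phi}d\lambda : g\in\calO(\{\psi<t\}),\ g-f\in\mathfrak m^{k+1}\right\}.
\end{equation*}
If $H(0)<+\infty$, then $H(\log x)$ is concave in $x\in(0,1]$.
\end{theorem}

\begin{corollary} \label{Cor:Ext1}
Let $\phi$ be plurisubharmonic on $\Omega$ and $\gamma>0$. Assume that $\phi+\gamma G\leq2(n+k)\log|z|+O(1)$ near $0$. For $t<0$ and $f\in A^2(\Omega_t;e^{-\phi})$, there is $g\in\calO(\Omega)$ with $g-f\in\mathfrak m^{k+1}$ and
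\begin{equation*}
\int_\Omega|g|^2e^{-\phi}d\lambda\leq e^{-\gamma t}\int_{\Omega_t}|f|^2e^{-\phi}d\lambda.
\end{equation*}
\end{corollary}

\begin{proof}
Take $\psi=\gamma G$, so that $\mathcal I(\phi+\psi)_0\subset\mathfrak m^{k+1}$. Multiply $f$ by a cut-off function equal to $1$ near $0$, and correct it by H\"ormander's theorem with the weight $\phi+\psi+|z|^2$. This shows that $H(0)<+\infty$. Since $H\geq0$, concavity gives $H(\gamma t)\geq e^{\gamma t}H(0)$. The infimum $H(0)$ is attained by Montel's theorem.
\end{proof}

The limiting case is a weighted form of the estimate for jets in \cite{BZ20}; compare \cite{XuZhou}.

\begin{corollary} \label{Cor:Ext2}
Let $\phi$ be plurisubharmonic on $\Omega$ with $\phi(0)=0$. For $P\in\calP_k$ and $0\leq\delta<2n+2k$, there is $g\in\calO(\Omega)$ with $g-P\in\mathfrak m^{k+1}$ and
\begin{equation*}
\int_\Omega|g|^2e^{-\phi-\delta G}d\lambda\leq\int_I|P|^2e^{-\delta A}d\lambda.
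\end{equation*}
\end{corollary}

\begin{proof}
Exhaust $\Omega$ by hyperconvex domains $D_j\Subset\Omega$ containing $0$, and choose smooth plurisubharmonic functions $\phi_j$ on $D_j$ decreasing to $\phi$. The Green functions $G_j$ of $D_j$ decrease to $G$, so the corresponding functions $A_j$ satisfy $A_j\geq A$. Apply Corollary \ref{Cor:Ext1} on $D_j$ to $f=P$, with the weight $\phi_j+\delta G_j$ and $\gamma=2n+2k-\delta$, and let $t\to-\infty$. By \eqref{Eq:Limit} and Montel's theorem, we obtain $g_j\in\calO(D_j)$ with $g_j-P\in\mathfrak m^{k+1}$ and
\begin{equation*}
\int_{D_j}|g_j|^2e^{-\phi_j-\delta G_j}d\lambda\leq e^{-\phi_j(0)}\int_{\{A_j<0\}}|P|^2e^{-\delta A_j}d\lambda\leq\int_I|P|^2e^{-\delta A}d\lambda.
\end{equation*}
Now let $j\to\infty$, using Montel's theorem and Fatou's lemma.
\end{proof}

The choice $P=1$, $\delta=0$ gives \eqref{Eq:Main} for $p=2$. When equality holds, one function is minimal on every sublevel set. This is known from Guan-Mi \cite{GuanMi} and Xu-Zhou \cite{XuZhou}, and we include a proof in our setting.

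\begin{lemma} \label{Lemma:Sublevel}
Let $\phi$ be plurisubharmonic with $\phi(0)=0$ and $K_\Omega(0;e^{-\phi})=1/\Lambda$. Let $F$ be the element of least norm in $A^2(\Omega;e^{-\phi})$ with $F(0)=1$. Then
\begin{equation} \label{Eq:Reproduce}
\int_{\Omega_t}h\overline Fe^{-\phi}d\lambda=\Lambda e^{2nt}h(0), \qquad t\leq0,\quad h\in A^2(\Omega_t;e^{-\phi}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\|f\|_t^2=\int_{\Omega_t}|f|^2e^{-\phi}d\lambda$. By Corollary \ref{Cor:Ext1}, $\|f\|_t^2\geq\Lambda e^{2nt}$ for all $f\in\calO(\Omega_t)$ with $f(0)=1$. Corollary \ref{Cor:Ext2} with $P=1$ and $\delta=1$ gives $g\in\calO(\Omega)$ with $g(0)=1$ and
\begin{align*}
\|g\|_0^2+\int_{-\infty}^0\|g\|_t^2e^{-t}dt &= \int_\Omega|g|^2e^{-\phi-G}d\lambda \\
&\leq\int_Ie^{-A}d\lambda=\Lambda+\int_{-\infty}^0\Lambda e^{2nt}e^{-t}dt.
\end{align*}
Hence $g=F$, and $\|F\|_t^2=\Lambda e^{2nt}$ for almost every $t$. By monotonicity, this holds for every $t$. Thus $F$ is minimal on $\Omega_t$, so it is orthogonal there to $h-h(0)F$.
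\end{proof}

\subsection{The $p$-Bergman Kernel}

Let $0<p<2$. We deduce \eqref{Eq:Main} by the H\"older argument of Berndtsson-P\u{a}un \cite{BP}, which is also used in \cite{GuanZhou15,Xu}. Corollary \ref{Cor:Ext2} for the weight $2\varphi/p$ gives a function with value $1$ at $0$, and it lies in $A^p(\Omega;e^{-\varphi})$ because $\Omega$ is bounded. By Montel's theorem, some $F\in\calO(\Omega)$ minimizes $\int_\Omega|F|^pe^{-\varphi}d\lambda$ subject to $F(0)=1$. Let $m>0$ be the minimum, and put
\begin{equation} \label{Eq:Tilde}
\widetilde\varphi=\varphi+(2-p)\log|F|.
\end{equation}
For every $g\in\calO(\Omega)$ with $g(0)=1$, H\"older's inequality gives
\begin{equation} \label{Eq:Holder}
m\leq\int_\Omega|g|^pe^{-\varphi}d\lambda\leq\left(\int_\Omega|g|^2e^{-\widetilde\varphi}d\lambda\right)^{p/2}m^{1-p/2}.
\end{equation}
Choosing $g$ by Corollary \ref{Cor:Ext2}, we get $m\leq\Lambda$, which is \eqref{Eq:Main}.

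We shall also need the following result, with exponent $1$.

\begin{theorem}[Ning-Zhang-Zhou {\cite[Theorem 2.7]{NZZ}}] \label{Thm:NZZ}
If $D\subset\CC^n$ is a bounded pseudoconvex domain and $0<q<2$, then $K_{D,q}(z)\to+\infty$ as $z\to\pd D$.
\end{theorem}

\section{Proof of Theorem \ref{Thm:Lp}} \label{Sec3}

Suppose first that $\varphi$ is pluriharmonic and that $\sigma:\Omega\to I$ is biholomorphic with $\sigma(z)=z+O(|z|^2)$. Let $J_\sigma$ be its Jacobian determinant. For $g\in\calO(\Omega)$, the function $(|g|^pe^{-\varphi}|J_\sigma|^{-2})\circ\sigma^{-1}$ is plurisubharmonic on the balanced domain $I$. Its mean value inequality reads $\int_\Omega|g|^pe^{-\varphi}d\lambda\geq\Lambda|g(0)|^p$, so equality holds in \eqref{Eq:Main}.

For the rest of this section, assume that equality holds in \eqref{Eq:Main}. Let $F$ and $\widetilde\varphi$ be as in \eqref{Eq:Tilde}, so that $m=\Lambda$. We introduce
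\begin{equation*}
d\mu=\Lambda^{-1}|F|^pe^{-\varphi}d\lambda=\Lambda^{-1}|F|^2e^{-\widetilde\varphi}d\lambda, \qquad \calM=\{g/F:g\in\calO(\Omega)\}.
\end{equation*}
The probability measure $\mu$ has the same null sets in $\Omega$ as $\lambda$. The elements of $\calM$ are holomorphic near $0$, but may have poles on $Z=\{F=0\}$. The minimality of $F$ means that
\begin{equation} \label{Eq:Min}
\int|u|^pd\mu\geq|u(0)|^p, \qquad u\in\calM.
\end{equation}
By \eqref{Eq:Holder}, Lemma \ref{Lemma:Sublevel} applies to $\widetilde\varphi$ with the same function $F$. Hence $\mu(\Omega_t)=e^{2nt}$. It follows that $\mu_t:=e^{-2nt}\mu|_{\Omega_t}$ is a probability measure and that
\begin{equation} \label{Eq:MeanG}
\int(G-t)\,d\mu_t=-\frac1{2n}, \qquad t\leq0.
\end{equation}

For $P\in\calP_k$, let $\calM_k(P)$ be the set of $u\in\calM$ with $u-P\in\mathfrak m^{k+1}$. For such $u$ and $s>0$, put
\begin{equation*}
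N_t^k(u,s)=\int\big(|u|e^{-kG}\big)^sd\mu_t\quad(t\leq0), \qquad N_{-\infty}^k(u,s)=\int\big(|P|e^{-kA}\big)^sd\nu.
\end{equation*}
The next lemma is where the assumption $p<2$ is essential.

\begin{lemma} \label{Lemma:Compare}
Let $k\geq0$, $P\in\calP_k$, $u\in\calM_k(P)\cap L^1(\mu)$ and $t\in[-\infty,0)$. Then
\begin{equation*}
N_t^k(u,s)\leq N_0^k(u,s), \qquad s>0.
\end{equation*}
If the two sides are finite and equal for $s=2$, then they are equal for all $s>0$.
\end{lemma}

\begin{proof}
For $c\in\RR$, define
\begin{equation*}
L_t(c)=\int(\log|u|-kG-c)^+d\mu_t, \qquad L_{-\infty}(c)=\int(\log|P|-kA-c)^+d\nu.
\end{equation*}
Since $e^{sx}=s^2\int_\RR(x-c)^+e^{sc}dc$, we have $N_t^k(u,s)=s^2\int_\RR L_t(c)e^{sc}dc$. It therefore suffices to prove that
\begin{equation} \label{Eq:Order}
L_t(c)\leq L_0(c), \qquad c\in\RR.
\end{equation}
Indeed, a finite equality for $s=2$ then forces $L_t=L_0$ almost everywhere.

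Let $t$ be finite, and set $v=\max\{\log|u|,kG+c\}$. For $0<\varepsilon<2-p$ with $\varepsilon k<2n$, the function
\begin{equation*}
\phi_\varepsilon=\varphi+(2-p-\varepsilon)\log|F|+\varepsilon\max\big\{\log|Fu|,\ kG+c+\log|F|\big\}
\end{equation*}
is plurisubharmonic on all of $\Omega$, and it equals $\widetilde\varphi+\varepsilon v$ outside $Z$. Near $0$, we have $\phi_\varepsilon+(2n-\varepsilon k)G\leq2n\log|z|+O(1)$. Apply Corollary \ref{Cor:Ext1}, for jets of order $0$, to $F|_{\Omega_t}$ with this weight, and divide the resulting function by $F$. We obtain $w\in\calM$ with $w(0)=1$ and
\begin{equation*}
\int|w|^2e^{-\varepsilon v}d\mu\leq\int e^{-\varepsilon(v-kt)}d\mu_t.
\end{equation*}
The right side is finite because $v\geq kG+c$ and $\varepsilon k<2n$. By \eqref{Eq:Min} and H\"older's inequality,
\begin{equation*}
1\leq\int|w|^pd\mu\leq\left(\int e^{-\varepsilon(v-kt)}d\mu_t\right)^{p/2}\left(\int e^{\varepsilon pv/(2-p)}d\mu\right)^{(2-p)/2}.
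\end{equation*}
The last integral is finite for small $\varepsilon$, since $e^v\in L^1(\mu)$. The right side equals $1$ at $\varepsilon=0$, so its right derivative there is nonnegative. That is,
\begin{equation*}
\int(v-kt)\,d\mu_t\leq\int v\,d\mu.
\end{equation*}
Since $v=kG+c+(\log|u|-kG-c)^+$, this and \eqref{Eq:MeanG} give \eqref{Eq:Order}.

To treat $t=-\infty$, we substitute $z=e^tX$. Then $\Lambda L_t(c)$ is the integral of
\begin{equation*}
\Big(\log|e^{-kt}u(e^tX)|-k\big(G(e^tX)-t\big)-c\Big)^+|F(e^tX)|^pe^{-\varphi(e^tX)}
\end{equation*}
over $e^{-t}\Omega_t$. Each $X\in I\setminus\{0\}$ lies in $e^{-t}\Omega_t$ for all sufficiently negative $t$. By the definition of $A$ and the upper semi-continuity of $\varphi$, the lower limit of the integrand at $X$ is at least $(\log|P(X)|-kA(X)-c)^+$. Fatou's lemma yields $L_{-\infty}(c)\leq\liminf_{t\to-\infty}L_t(c)\leq L_0(c)$.
\end{proof}

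\begin{lemma} \label{Lemma:Sigma}
There is a bounded holomorphic map $\sigma:\Omega\to\CC^n$ with $\sigma(z)=z+O(|z|^2)$ such that, for all $k\geq0$, $P\in\calP_k$ and $s>0$, the number $N_t^k(P\circ\sigma,s)$ is independent of $t\in[-\infty,0]$.
\end{lemma}

\begin{proof}
Let $P\in\calP_k$. Apply Corollary \ref{Cor:Ext2} with $\phi=\widetilde\varphi$ and $\delta=2k$, and divide by $F$. This gives $u_P\in\calM_k(P)$ with
\begin{equation*}
N_0^k(u_P,2)\leq\int|P|^2e^{-2kA}d\nu.
\end{equation*}
By Lemma \ref{Lemma:Compare}, every $u\in\calM_k(P)$ satisfies the reverse inequality; note that $N_0^k(u,2)<+\infty$ implies $u\in L^1(\mu)$. So equality holds, and $u_P$ is the unique element of $\calM_k(P)$ of least norm in $L^2(e^{-2kG}\mu)$. It is characterized by its orthogonality to $\calM_k(0)\cap L^2(e^{-2kG}\mu)$. Hence it depends linearly on $P$.

For finite $t<0$, apply Corollary \ref{Cor:Ext1} to $Fu_P$ with $\phi=\widetilde\varphi+2kG$ and $\gamma=2n$. We get $u\in\calM_k(P)$ with $N_0^k(u,2)\leq N_t^k(u_P,2)$, and therefore $N_0^k(u_P,2)\leq N_t^k(u_P,2)$. The two parts of Lemma \ref{Lemma:Compare} now show that
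\begin{equation} \label{Eq:Moments}
N_t^k(u_P,s)=\int\big(|P|e^{-kA}\big)^sd\nu, \qquad t\leq0,\quad s>0.
\end{equation}
The function $|P|e^{-kA}$ is bounded. Taking $t=0$ and $s\to+\infty$, we find that $|u_P|\leq Ce^{kG}$ almost everywhere. Thus $u_P$ extends to a bounded holomorphic function on $\Omega$.

Put $\sigma=(u_{z_1},\dots,u_{z_n})$. For a linear form $\ell$, we have $u_\ell=\ell\circ\sigma$ and $(\ell\circ\sigma)^k\in\calM_k(\ell^k)$. For $k\geq1$, equation \eqref{Eq:Moments} gives
\begin{equation*}
N_0^k\big((\ell\circ\sigma)^k,2\big)=N_0^1(u_\ell,2k)=\int|\ell^k|^2e^{-2kA}d\nu.
\end{equation*}
By uniqueness, $u_{\ell^k}=\ell^k\circ\sigma$. The powers $\ell^k$ span $\calP_k$, and $u_1=1$. Hence $u_P=P\circ\sigma$ for every homogeneous $P$, and the lemma follows from \eqref{Eq:Moments}.
\end{proof}

\begin{lemma} \label{Lemma:Ortho}
Let $s\in\{1,2\}$, $0\neq P\in\calP_k$ and $u=P\circ\sigma$. Then
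\begin{equation*}
\int w\,\overline u\,|u|^{s-2}d\mu=0, \qquad w\in\calM_k(0)\cap L^s(\mu).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{Eq:GBound}, $we^{-kG}$ belongs to $L^s(\mu)$ and is $O(|z|)$ near $0$, while $ue^{-kG}$ is bounded. Hence $d\theta=w\overline u|u|^{s-2}e^{-skG}d\mu$ is a finite complex measure, and $e^{-2nt}\theta(\Omega_t)\to0$ as $t\to-\infty$.

Fix $t<0$. By Lemmas \ref{Lemma:Compare} and \ref{Lemma:Sigma}, the function
\begin{equation*}
\CC\ni\varepsilon\longmapsto N_0^k(u+\varepsilon w,s)-N_t^k(u+\varepsilon w,s)
\end{equation*}
is nonnegative and vanishes at $0$. Since $u\neq0$ almost everywhere, dominated convergence shows that it equals
\begin{equation*}
s\Re\Big(\varepsilon\big(\theta(\Omega)-e^{-2nt}\theta(\Omega_t)\big)\Big)+o(|\varepsilon|).
\end{equation*}
So $e^{-2nt}\theta(\Omega_t)=\theta(\Omega)$ for all $t$, and this constant must be $0$. The push-forward of $\theta$ by $G$ therefore vanishes. In particular, $\int e^{skG}d\theta=0$.
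\end{proof}

\begin{lemma} \label{Lemma:Push}
We have $\sigma_*\mu=\nu$ and $\sigma(\Omega)\subset I$.
\end{lemma}

\begin{proof}
Let $P\in\calP_k$. By Lemma \ref{Lemma:Sigma} and homogeneity,
\begin{equation*}
\int_{\{G<t\}}|P\circ\sigma|^2e^{-2kG}d\mu=\int_{\{A<t\}}|P|^2e^{-2kA}d\nu, \qquad t\leq0.
\end{equation*}
Integrating $e^{2kt}$ against this common distribution function, we get $\int|P\circ\sigma|^2d\mu=\int|P|^2d\nu$. By polarization,
\begin{equation*}
\int P\overline Q\,d(\sigma_*\mu)=\int P\overline Q\,d\nu
\end{equation*}
for $P,Q\in\calP_k$. If $P$ and $Q$ are homogeneous of different degrees, then both sides vanish, by Lemma \ref{Lemma:Ortho} with $s=2$ and by the circular symmetry of $\nu$. Both measures have compact support, so they coincide by the Stone-Weierstrass theorem.

It follows that the plurisubharmonic function $A\circ\sigma$ is negative almost everywhere. Hence it is nonpositive everywhere, and then negative by the maximum principle.
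\end{proof}

\begin{lemma} \label{Lemma:Factor}
Every $u\in\calM\cap L^1(\mu)$ has the form $u=h\circ\sigma$ with $h\in\calO(I)$.
\end{lemma}

\begin{proof}
Since $\sigma$ is a coordinate system near $0$, we can write $u=\sum_jQ_j\circ\sigma$ there, with $Q_j\in\calP_j$. If $Q_k\neq0$, apply Lemma \ref{Lemma:Ortho} with $s=1$, $P=Q_k$ and $w=u-\sum_{j\leq k}Q_j\circ\sigma$. By Lemma \ref{Lemma:Push} and circular symmetry,
\begin{equation*}
\int u\,\frac{\overline{Q_k\circ\sigma}}{|Q_k\circ\sigma|}\,d\mu=\sum_{j\leq k}\int Q_j\frac{\overline{Q_k}}{|Q_k|}\,d\nu=\int|Q_k|\,d\nu.
\end{equation*}
Thus $\|Q_k\|_{L^1(\nu)}\leq\|u\|_{L^1(\mu)}$ for all $k$, and the $Q_k$ are uniformly bounded on compact subsets of $I$. Given a compact set $E\subset I$, choose $\rho>1$ with $\rho E\subset I$. Then $|Q_k|\leq C\rho^{-k}$ on $E$. Hence $h=\sum Q_k$ is holomorphic on $I$, and $u=h\circ\sigma$ by the identity theorem.
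\end{proof}

We can now finish the proof. Applied to the coordinate functions, Lemma \ref{Lemma:Factor} gives a holomorphic map $\tau:I\to\CC^n$ with $\tau\circ\sigma=\mathrm{id}$. So $\sigma$ is biholomorphic onto an open subset of $I$, and $\sigma_*\mu=\nu$ becomes
\begin{equation} \label{Eq:Jac}
|F|^pe^{-\varphi}=|J_\sigma|^2\quad\text{almost everywhere.}
\end{equation}
The set $I'=\sigma(\Omega\setminus Z)$ is a pseudoconvex subdomain of $I$ of full measure. We claim that $I'=I$. For this we use the exhaustion property of $p$-Bergman kernels, in the manner of Deng-Wang-Zhang-Zhou \cite{DWZZ}.

Let $g\in A^1(I')$ and $u=g\circ\sigma\in\calO(\Omega\setminus Z)$. Then $u\in L^1(\mu)$, so $u$ is locally integrable on $\Omega$ by \eqref{Eq:Jac}. Near a regular point of $Z$, choose coordinates in which $Z=\{\zeta_n=0\}$. Integrability excludes the powers $\zeta_n^j$ with $j\leq-2$ from the Laurent series of $u$. Hence $Fu$ extends holomorphically across the regular part of $Z$, and then across the singular part, which has codimension at least $2$. Thus $u\in\calM$, and by Lemma \ref{Lemma:Factor} the function $g$ extends holomorphically to $I$, with the same $L^1$ norm.

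Consequently, $K_{I',1}\leq K_{I,1}$ on $I'$. Since $K_{I,1}$ is locally bounded on $I$, Theorem \ref{Thm:NZZ} shows that $I'$ has no boundary point in $I$. This proves the claim.

As $\sigma:\Omega\to I$ is injective, we conclude that it is biholomorphic and that $Z=\emptyset$. By \eqref{Eq:Jac}, $\varphi$ agrees almost everywhere, hence everywhere, with the pluriharmonic function $p\log|F|-2\log|J_\sigma|$. Theorem \ref{Thm:Lp} is proved.

\section{Proof of Theorem \ref{Thm:L2}} \label{Sec4}

Throughout this section, $\psi=2nG$. The first three lemmas do not require hyperconvexity.

\begin{lemma} \label{Lemma:Flow}
Let $V$ be a holomorphic vector field on a domain, with local flow $\Theta_\zeta$. Let $v$ be plurisubharmonic, and assume that $V(v)=b$ almost everywhere for a holomorphic function $b$. Then, for every $z$ and all small $\zeta\in\CC$,
\begin{equation*}
v(\Theta_\zeta z)=v(z)+2\Re\int_0^\zeta b(\Theta_\xi z)\,d\xi.
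\end{equation*}
\end{lemma}

\begin{proof}
The function $v(\Theta_\zeta z)-2\Re\int_0^\zeta b(\Theta_\xi z)d\xi$ is plurisubharmonic in $(\zeta,z)$. Its distributional derivative in $\zeta$ vanishes, and so does its derivative in $\bar\zeta$, because it is real. Its regularizations by convolution are thus independent of $\zeta$, and they converge to it at every point.
\end{proof}

\begin{lemma} \label{Lemma:Split}
If a holomorphic vector field $\alpha$ satisfies \eqref{Eq:Field}, then $\alpha(\psi)$ and $\alpha(\varphi)$ agree almost everywhere with holomorphic functions. The values of these functions at $0$ are $(\dv\alpha)(0)$ and $0$, respectively.
\end{lemma}

\begin{proof}
Applying $\pd/\pd\bar z_m$ to \eqref{Eq:Field}, we get $\sum_l\alpha^l(\varphi_{l\bar m}+\psi_{l\bar m})=0$. Hence the nonnegative measures $\sum\varphi_{l\bar m}\alpha^l\overline{\alpha^m}$ and $\sum\psi_{l\bar m}\alpha^l\overline{\alpha^m}$ both vanish. By the Cauchy-Schwarz inequality, $\sum_l\alpha^l\varphi_{l\bar m}=\sum_l\alpha^l\psi_{l\bar m}=0$ for each $m$. This is the first assertion.

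By Lemma \ref{Lemma:Flow}, the integral curve of $\alpha$ through $0$ lies in $\{\psi=-\infty\}=\{0\}$. Since $\varphi(0)$ is finite, the same lemma for $v=\varphi$ shows that $\alpha(\varphi)$ vanishes at $0$. The value of $\alpha(\psi)$ then follows from \eqref{Eq:Field}.
\end{proof}

The completion of the square in the next proof, and the passage to a weak limit, follow Wang \cite[\S3]{Wang}. In place of his family of kernels, we use a single weight for which H\"ormander's estimate is an equality.

\begin{lemma} \label{Lemma:Field}
If $K_\Omega(0;e^{-\varphi})=1/\Lambda$, then there is a holomorphic vector field $\alpha$ on $\Omega$ satisfying \eqref{Eq:Field} and $(\dv\alpha)(0)=1$.
\end{lemma}

\begin{proof}
Let $F$ be as in Lemma \ref{Lemma:Sublevel} with $\phi=\varphi$. For $t<0$, put $\chi(t)=-2\log(1-e^t)$. This function is convex and increasing, and with $x=e^t$ we have
\begin{equation*}
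e^{-\chi}=(1-x)^2, \qquad \chi'-1=\frac{3x-1}{1-x}, \qquad \chi''=\frac{2x}{(1-x)^2}.
\end{equation*}
Set $\Phi=\varphi+\chi(\psi)$ and $v=(\chi'(\psi)-1)F$. Any $h\in A^2(\Omega;e^{-\Phi})$ belongs to $A^2(\Omega_t;e^{-\varphi})$ for all $t<0$. By \eqref{Eq:Reproduce}, the map $x=e^\psi$ pushes $h\overline Fe^{-\varphi}d\lambda$ forward to $\Lambda h(0)dx$ on $[0,1)$. Taking $h=F$, we get
\begin{equation} \label{Eq:Norms}
\begin{split}
\int_\Omega|v|^2e^{-\Phi}d\lambda&=\Lambda\int_0^1(3x-1)^2dx=\Lambda, \\
\int_\Omega\chi''(\psi)|F|^2e^{-\Phi}d\lambda&=\Lambda\int_0^12x\,dx=\Lambda.
\end{split}
\end{equation}
Moreover, $v$ is orthogonal to $A^2(\Omega;e^{-\Phi})$, because $\int_0^1(3x-1)(1-x)dx=0$.

\textit{Step 1: approximation.} Exhaust $\Omega$ by smoothly bounded strongly pseudoconvex domains $D_j$. By convolution, choose smooth plurisubharmonic functions $\varphi_j$ and $\psi_j<0$ near $\overline{D_j}$ that decrease to $\varphi$ and $\psi$. Put $\Phi_j=\varphi_j+\chi(\psi_j)$ and $v_j=(\chi'(\psi_j)-1)F$, and let $\|\cdot\|_j$ be the norm of $L^2(D_j,e^{-\Phi_j})$. By \eqref{Eq:Norms} and dominated convergence, with majorant $4|F|^2e^{-\varphi}$,
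\begin{equation*}
\|v_j\|_j^2\to\Lambda, \qquad E_j:=\int_{D_j}\chi''(\psi_j)|F|^2e^{-\Phi_j}d\lambda\to\Lambda.
\end{equation*}
Let $h_j$ be the orthogonal projection of $v_j$ onto $A^2(D_j;e^{-\Phi_j})$, and let $u_j=v_j-h_j$. Along a subsequence, $h_j$ converges locally uniformly to some $h\in A^2(\Omega;e^{-\Phi})$. Fatou's lemma gives
\begin{equation*}
\Lambda+\int_\Omega|h|^2e^{-\Phi}d\lambda=\int_\Omega|v-h|^2e^{-\Phi}d\lambda\leq\liminf\|u_j\|_j^2\leq\limsup\|u_j\|_j^2\leq\Lambda.
\end{equation*}
Hence $h=0$ and $\|u_j\|_j^2\to\Lambda$.

\textit{Step 2: the basic estimate.} By H\"ormander's theorem \cite{Hormander}, $\dbar$ can be solved in the norm $\|\cdot\|_j$ with a constant $C$ depending only on the diameter of $\Omega$. Since $u_j\perp\ker\dbar$, duality gives a $\dbar$-closed $(0,1)$-form $\alpha_j$ in the domain of the weighted adjoint $\dbar^*$, with $\dbar^*\alpha_j=u_j$ and $\|\alpha_j\|_j\leq C\|u_j\|_j$. It is smooth in $D_j$ by ellipticity. We identify $\alpha_j=\sum\alpha_j^ld\bar z_l$ with the vector field $\sum\alpha_j^l\pd/\pd z_l$. Then
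\begin{gather}
u_j=-\dv\alpha_j+\alpha_j(\varphi_j)+\chi'(\psi_j)\alpha_j(\psi_j), \label{Eq:Adjoint} \\
\|u_j\|_j^2=\langle\dbar u_j,\alpha_j\rangle_j=\int_{D_j}\chi''(\psi_j)F\,\overline{\alpha_j(\psi_j)}\,e^{-\Phi_j}d\lambda. \label{Eq:Pairing}
\end{gather}
Put $S_j=\sum_{l,m}\|\pd\alpha_j^l/\pd\bar z_m\|_j^2$. The Morrey-Kohn-H\"ormander inequality \cite{Hormander} gives
\begin{align*}
\|u_j\|_j^2&\geq S_j+\int_{D_j}\sum_{l,m}(\Phi_j)_{l\bar m}\alpha_j^l\overline{\alpha_j^m}e^{-\Phi_j}d\lambda \\
&\geq S_j+\int_{D_j}\chi''(\psi_j)|\alpha_j(\psi_j)|^2e^{-\Phi_j}d\lambda.
\end{align*}
Combining this with \eqref{Eq:Pairing}, we obtain
\begin{equation} \label{Eq:Defect}
S_j+\int_{D_j}\chi''(\psi_j)|\alpha_j(\psi_j)-F|^2e^{-\Phi_j}d\lambda\leq E_j-\|u_j\|_j^2\to0.
\end{equation}

\textit{Step 3: the limit.} The weights $\Phi_j$ are locally uniformly bounded above. So the $\alpha_j$ are bounded in $L^2_{\rm loc}(\Omega)$, and their $\bar z$-derivatives tend to $0$ there. They are therefore bounded in $W^{1,2}_{\rm loc}(\Omega)$, and a subsequence converges weakly in this space to a holomorphic vector field $\alpha$. Since $\psi_j\to\psi$ in $L^2_{\rm loc}$,
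\begin{equation*}
\alpha_j(\psi_j)=\dv(\psi_j\alpha_j)-\psi_j\dv\alpha_j\to\alpha(\psi)
\end{equation*}
as distributions. Likewise, $\alpha_j(\varphi_j)\to\alpha(\varphi)$.

On a compact subset of $\Omega\setminus\{0\}$, the values of $\psi_j$ stay in a compact subset of $(-\infty,0)$. By \eqref{Eq:Defect}, $\alpha_j(\psi_j)\to F$ in $L^2_{\rm loc}(\Omega\setminus\{0\})$, so $\alpha(\psi)=F$ almost everywhere. Passing to the limit in \eqref{Eq:Adjoint} on $\Omega\setminus\{0\}$, we get
\begin{equation*}
(\chi'(\psi)-1)F=-\dv\alpha+\alpha(\varphi)+\chi'(\psi)F.
\end{equation*}
Thus $\dv\alpha=\alpha(\varphi)+F=\alpha(\varphi+\psi)$. Finally, $(\dv\alpha)(0)=F(0)=1$ by Lemma \ref{Lemma:Split}.
\end{proof}

For the rest of this section, $\Omega$ is hyperconvex.

\begin{lemma} \label{Lemma:Max}
Let $B$ be an analytic subset of $\Omega$, and let $S$ be a relatively closed subset of $\Omega\setminus B$ with $0\notin\overline S$. Assume that for every $x\in S$ there is a holomorphic map $\gamma:\DD\to S$ such that $\gamma(0)=x$, $\gamma'(0)\neq0$ and $G\circ\gamma$ is harmonic. Then $S=\emptyset$.
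\end{lemma}

\begin{proof}
Suppose that $x_0\in S$. By Cartan's theorems, there is $h\in\calO(\Omega)$ with $h|_B=0$ and $h(x_0)=1$. Fix $t$ with $G(x_0)<t<0$. The set $E=\overline S\cap\{G\leq t\}$ is a compact subset of $\Omega\setminus\{0\}$. For $\varepsilon>0$, the function
\begin{equation*}
w=\varepsilon(\log|h|+|z|^2)-G
\end{equation*}
is upper semi-continuous on $E$, so it attains its maximum on $E$ at some point $x$. We have $w(x)\geq w(x_0)\geq-G(x_0)>-t$. Hence $h(x)\neq0$, and $G(x)<t$ if $\varepsilon$ is small enough. Thus $x\in S$, and the disc $\gamma$ through $x$ stays in $E$ near its center. Then $w\circ\gamma$ is strictly subharmonic near $0$ and has a local maximum at $0$, which is impossible.
\end{proof}

\begin{lemma} \label{Lemma:Weight}
Let $\alpha$ be a holomorphic vector field satisfying \eqref{Eq:Field} and $(\dv\alpha)(0)=1$, and let $F$ be the holomorphic function $\alpha(\psi)$. Near each point of $\Omega$, there is a holomorphic function $f$ such that $\varphi=2\log|f|$ and both $\alpha/f$ and $F/f$ are holomorphic.
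\end{lemma}

\begin{proof}
Let $Z=\{F=0\}$. By Lemma \ref{Lemma:Split}, $F(0)=1$. On $\Omega\setminus Z$, the field $V=\alpha/F$ satisfies $V(\psi)=1$ and $V(\varphi)=b$, where $b$ is holomorphic and $b(0)=0$. Let $\Theta_\zeta$ be its flow. Lemma \ref{Lemma:Flow} gives
\begin{equation} \label{Eq:FlowG}
G(\Theta_\zeta z)=G(z)+\frac{\Re\zeta}{n}.
\end{equation}

\textit{Step 1: $\varphi$ is pluriharmonic near $0$.} By \eqref{Eq:GBound}, we can choose $t$ with $\Omega_t\Subset\Omega\setminus Z$. By \eqref{Eq:FlowG}, $\Theta_{-T}$ is defined on $\Omega_t$ for all $T\geq0$, and $|\Theta_{-T}z|\leq Re^{-T/n}$. Hence $U(z)=\int_0^\infty b(\Theta_{-T}z)dT$ is holomorphic on $\Omega_t$, and $U(0)=0$. By Lemma \ref{Lemma:Flow} and upper semi-continuity,
\begin{equation*}
\varphi(z)-2\Re U(z)=\lim_{T\to+\infty}\varphi(\Theta_{-T}z)\leq\varphi(0).
\end{equation*}
By the maximum principle, $\varphi-2\Re U$ is constant near $0$.

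\textit{Step 2: $\varphi$ is pluriharmonic on $\Omega\setminus Z$.} Let $S=\supp(\ddbar\varphi)\setminus Z$. By Step 1, $0\notin\overline S$. By Lemma \ref{Lemma:Flow}, $\varphi\circ\Theta_\zeta$ and $\varphi$ differ locally by a pluriharmonic function, so the local flow preserves $S$. By \eqref{Eq:FlowG}, $V$ has no zeros on $S$, and $G$ is harmonic along its integral curves. Lemma \ref{Lemma:Max} with $B=Z$ shows that $S=\emptyset$.

\textit{Step 3: the singularities along $Z$.} By the support theorem for closed positive currents \cite[Chapter III, \S2]{DemaillyBook}, we have $\frac1{2\pi}\ddbar\varphi=\sum_Yc_Y[Y]$, where $Y$ runs over the irreducible components of $Z$ and $c_Y\geq0$. Fix $Y$, and let $m$ be the least order of vanishing along $Y$ of the coefficients of $\alpha$. We claim that $F$ vanishes to order at least $m$ along $Y$, and that $c_Y=m$.

Near a regular point of $Z$ lying on $Y$, choose a coordinate function $w$ with $Z=\{w=0\}$, and write $\alpha=w^m\beta$. Let $Y^\circ$ be the set of such points at which $\beta\neq0$. Then $Y\setminus Y^\circ$ is a proper analytic subset of $Y$. Near $Y$, the plurisubharmonic function $\psi$ is locally bounded, so it lies in $W^{1,2}_{\rm loc}$. Therefore $q:=F/w^m=\beta(\psi)$ is locally square integrable, and hence holomorphic. This proves the first claim. By Lemma \ref{Lemma:Flow}, it also shows that $G$ is harmonic along the integral curves of $\beta$.

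If $\beta$ were tangent to $Y$ at all points of $Y^\circ$, then $S=Y^\circ$ and $B=Y\setminus Y^\circ$ would contradict Lemma \ref{Lemma:Max}. So $\beta(w)\neq0$ at some $y\in Y^\circ$. Near $y$ and outside $Y$, equation \eqref{Eq:Field} reads
\begin{equation*}
\beta(\varphi)=m\frac{\beta(w)}{w}+\dv\beta-q.
\end{equation*}
Since $\varphi-c_Y\log|w|^2$ is pluriharmonic near $y$, the function $(c_Y-m)\beta(w)/w$ is holomorphic there. Hence $c_Y=m$.

By the Poincar\'e-Lelong formula, $\varphi$ is locally equal to $2\log|f|$, where $f$ defines the divisor $\sum c_YY$. Comparing orders along each $Y$, we see that $f$ divides $\alpha$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:L2}]
Lemmas \ref{Lemma:Field} and \ref{Lemma:Weight} give the necessity and the description of $\varphi$. Conversely, let $\alpha$ satisfy \eqref{Eq:Field}, normalized by $(\dv\alpha)(0)=1$. Let $F$ and the local functions $f$ be as in Lemma \ref{Lemma:Weight}.

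Let $g$ be either $F$ or an element of $A^2(\Omega;e^{-\varphi})$. In both cases, $g/f$ is holomorphic. Hence the function $\rho=F\overline ge^{-\varphi}$ and the vector field $W=\overline ge^{-\varphi}\alpha$ extend smoothly to $\Omega$. Almost everywhere, we have
\begin{equation*}
\dv W=\overline ge^{-\varphi}\big(\dv\alpha-\alpha(\varphi)\big)=\rho, \qquad W(\psi)=\rho.
\end{equation*}
For $\eta\in C_c^\infty((-\infty,0))$, the field $\eta(\psi)W$ is of class $W^{1,1}$ and has compact support in $\Omega$. Integrating its divergence gives
\begin{equation*}
\int_\Omega\big(\eta'(\psi)+\eta(\psi)\big)\rho\,d\lambda=0.
\end{equation*}
So the push-forward of $\rho\,d\lambda$ by $\psi$ is a constant multiple of $e^tdt$. In other words, $e^{-2nt}\int_{\Omega_t}\rho\,d\lambda$ is independent of $t<0$. By \eqref{Eq:Limit}, its value is $\Lambda\rho(0)=\Lambda\overline{g(0)}$.

Now let $t\to0$. The case $g=F$ gives $\|F\|^2=\Lambda$ in $A^2(\Omega;e^{-\varphi})$. The general case then gives $\langle g,F\rangle=\Lambda g(0)$. Thus $F/\Lambda$ is the reproducing kernel at $0$, and $K_\Omega(0;e^{-\varphi})=1/\Lambda$.
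\end{proof}

\section{Proofs of Corollaries \ref{Cor:Zero} and \ref{Cor:Sym}} \label{Sec5}

\begin{proof}[Proof of Corollary \ref{Cor:Zero}]
If $\sigma:\Omega\to I$ is biholomorphic with $\sigma(z)=z+O(|z|^2)$, then the transformation rule gives $K_\Omega(\cdot,0)=J_\sigma/\Lambda$. This implies both conditions.

Conversely, assume the two conditions. The minimal function $F=\Lambda K_\Omega(\cdot,0)$ has no zeros, so $\varphi=-2\log|F|$ is pluriharmonic. Any $g\in\calO(\Omega)$ is bounded on $\Omega_t$ for $t<0$, by hyperconvexity. Hence \eqref{Eq:Reproduce}, with $\phi=0$ and $h=gF$, gives
\begin{equation*}
\int_\Omega|g|e^{-\varphi}d\lambda\geq\left|\int_{\Omega_t}g|F|^2d\lambda\right|=\Lambda e^{2nt}|g(0)|.
\end{equation*}
Letting $t\to0$, we see that \eqref{Eq:Main} is an equality for this $\varphi$ and $p=1$. Now apply Theorem \ref{Thm:Lp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Sym}]
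By homogeneity and the Harish-Chandra realization, $\Omega$ has a bounded convex balanced model at every point. So $\Omega$ is hyperconvex and simply connected, and $K_\Omega(a)=1/\lambda(I_\Omega(a))$. The inequality is thus \eqref{Eq:Main}, and the case $p<2$ is Theorem \ref{Thm:Lp}.

Suppose that equality holds for $p=2$. The local functions $f$ in Theorem \ref{Thm:L2} are unique up to unimodular constants, so the monodromy theorem gives a global one. Conversely, if $\varphi=2\log|f|$, then $g\mapsto g/f$ is an isometry of $A^2(\Omega;e^{-\varphi})$ onto $A^2(\Omega)$. Hence $K_\Omega(a;e^{-\varphi})=|f(a)|^2K_\Omega(a)$.
\end{proof}

We end with two examples showing that the hypotheses are needed. Hartogs domains with $K_\Omega(a)\lambda(I_\Omega(a))=1$ were constructed by Xu-Zhou \cite{XuZhou}. The first example is of that kind, and we check it with Theorem \ref{Thm:L2}.

\begin{example} \label{Ex:Hartogs}
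Let $g$ be the Green function of $D=\{1<|z|<2\}$ with pole $z_0$. Choose $s\in\RR$ so that $g+s\log|z|=\log|h|$ for some $h\in\calO(D)$. Put
\begin{equation*}
\rho(z,w)=\frac12\log\big(|hz^{-s}|^2+|wz^s|^2\big), \qquad \Omega=\{(z,w)\in D\times\CC:\rho<0\}.
\end{equation*}
The function $\rho$ is plurisubharmonic, has a logarithmic pole at $a=(z_0,0)$, satisfies $(\ddbar\rho)^2=0$ elsewhere, and tends to $0$ at $\pd\Omega$. So $\Omega$ is hyperconvex and $\rho=G_\Omega(\cdot,a)$. Let
\begin{equation*}
\alpha=h\frac{\pd}{\pd z}+\Big(h'-\frac{2sh}{z}\Big)w\frac{\pd}{\pd w}, \qquad q=h'-\frac{sh}{z}.
\end{equation*}
For any local branch of $z^s$, we have $\alpha(hz^{-s})=qhz^{-s}$ and $\alpha(wz^s)=qwz^s$. Hence $\alpha(4\rho)=2q=\dv\alpha$, and $q(z_0)=h'(z_0)\neq0$. By Theorem \ref{Thm:L2}, $K_\Omega(a)\lambda(I_\Omega(a))=1$. However, $\Omega$ retracts onto an annulus, so it has no balanced model. Thus Theorem \ref{Thm:Lp} fails for $p=2$, and the condition on zeros in Corollary \ref{Cor:Zero} cannot be dropped.
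\end{example}

\begin{example} \label{Ex:pLarge}
Let $p>2$, $\Omega=\DD$, $a=0$ and $\varphi=2\log|B|$, where $B(z)=(z-b)/(1-bz)$ and $0<b<1/4$. Every $f\in A^p(\DD;e^{-\varphi})$ vanishes at $b$, so $f=Bg$ with $g$ holomorphic. Integrating over $1/2<|z|<1$, we find that $\int_\DD|f|^pe^{-\varphi}d\lambda\geq c|g(0)|^p$, with $c>0$ independent of $b$. Hence $K_{\DD,p}(0;e^{-\varphi})\leq b^p/c$. For small $b$, this is less than $b^2/\pi$, so \eqref{Eq:Main} fails.
\end{example}

\end{document}
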